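# The neutrino mass matrix and the sterile fraction from solar spectra, without a solar model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the reconstruction of the squared mass matrix of three active and an unknown number $n$ of sterile neutrinos from the solar $\nu_e$ spectrum, assuming adiabatic propagation and explicit, generic non-degeneracy conditions. The daytime spectrum in any energy interval determines $n$, the total flux and every $|U_{ej}|^2$, even if the solar densities and production profile are unknown. Adding night spectra determines the sterile fraction and the whole $(3+n)\times(3+n)$ matrix, up to the absolute mass scale and flavour rotations that solar detectors cannot see. No reactor or neutral-current input is needed. For a uniform Earth layer the reconstruction is Hölder stable. With daytime data alone and a known source of uniform composition, exactly $4^n$ matrices generically remain, all with the same sterile fraction. These are analytic results; no fit to present data is performed.

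## 1 Introduction

The JUNO collaboration has reported $\sin^2\theta_{12}=0.3036\pm0.0064$ and $\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2$ [1]. In 2003, Aliani, Antonelli, Picariello and Torrente-Lujan [2] used the first KamLAND and SNO salt data to estimate the two-flavour squared mass matrix, with errors of about 10%. They also obtained the active fraction of the oscillating flux,

$$\sin^2\alpha=\frac{\Phi_{NC}-\Phi_{CC}}{\Phi_{SSM}-\Phi_{CC}}=0.940^{+0.065}_{-0.060}.\tag{1}$$

With the JUNO values, and errors added linearly to cover any correlation, their matrix becomes

$$M^2-m_1^2I=10^{-5}\,{\rm eV}^2\begin{pmatrix}2.24\pm0.07&3.40\pm0.06\\3.40\pm0.06&5.15\pm0.10\end{pmatrix}.$$

This update is routine, and it leaves two assumptions in place. The matrix presupposes that there are no sterile neutrinos, and Eq. (1) takes the total flux from the standard solar model (SSM).

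Both assumptions matter. A sterile component can be traded against a larger $^8$B flux [3]. Model-independent tests for such a component were proposed in Ref. [4]. With a single splitting, reactor data [5] and the energy or time dependence of the signal [6] lift the degeneracy. For arbitrary $n$, day and night probabilities have been derived assuming a hierarchy of splittings [7], in which case solar data depend on six effective mixing parameters [8]. Recent fits fix $n=1$ [9,10]. The general four-neutrino analysis of JUNO data finds several degenerate solutions, which it addresses with restrictions on the mixing and solar priors [10].

To our knowledge, it has not been established whether solar data determine the mass matrix when the number of states, their masses and the solar model are all unknown. We show that they do:

1. The daytime spectrum fixes $n$, the total flux and all $|U_{ej}|^2$.
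2. Day and night spectra fix all $6n+4$ parameters of the matrix on which solar signals can depend, and the sterile fraction.
3. Without night data an exact $4^n$-fold degeneracy remains.
4. Errors in the reconstructed matrix are bounded by a power of the errors in the spectra.

A general identification theorem exists for controllable quantum systems whose fields the experimenter can choose [11]. It does not apply here, since the solar potential is fixed and unknown and the oscillation phases are lost on the way to the Earth.

Section 2 treats the daytime flux and Section 3 the propagation in the Earth. Section 4 gives the results on the mass matrix.

## 2 Some Model Independent Results

Let $N=3+n$, and let $K$ be the Hermitian squared mass matrix in the flavour basis, with eigenvalues $m_1^2<\dots<m_N^2$ and eigenstates $|j\rangle$. Let $P_e$ and $P_s$ project on $\nu_e$ and on the sterile states. The Hamiltonian in matter is $H/2E$, where

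$$H(x,y)=K+xP_e+yP_s,\qquad (x,y)=(Ea,Eb),\qquad a=2\sqrt2G_Fn_e,\quad b=\sqrt2G_Fn_n .$$

Its eigenvalues in increasing order are $\lambda_j(x,y)$. The $\nu_e$ content of level $j$ is $w_j=\partial_x\lambda_j$. The electron and sterile contents in vacuum are

$$c_j=w_j(0,0)=|U_{ej}|^2,\qquad s_j=\langle j|P_s|j\rangle=\partial_y\lambda_j(0,0).$$

A solar model supplies the total flux $f>0$ and the probability distribution $\rho$ of $(a,b)$ at production. **Both are treated as unknown.** We only require $\rho$ to be supported in a compact set $\Omega\subset\{0<b<a\}$. This is satisfied in the Sun, where $b/a=n_n/2n_e<1/2$.

In the adiabatic approximation the mass states arrive incoherently, with weights

$$\bar w_j(E)=\int w_j(Ea,Eb)\,d\rho(a,b).$$

The daytime $\nu_e$ flux, divided by the known shape of the $\beta$ spectrum, and the sterile fraction are

$$D(E)=f\sum_jc_j\bar w_j(E),\qquad \cos^2\alpha(E)=\frac{\sum_js_j\bar w_j(E)}{1-\sum_jc_j\bar w_j(E)}.\tag{2}$$

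The approximation has to hold only in the observed energy interval $\mathcal I$. The continuations below are mathematical properties of Eq. (2).

Define the cyclic permutation

$$\sigma:\quad N\to1\to N-1\to N-2\to\dots\to2\to N .$$

We call $K$ *regular* if the following hold.

- **(a)** $H(Ea,Eb)$ has simple eigenvalues for all real $E$ and all $(a,b)\in\Omega$.
- **(b)** The $\mu\tau$ block $K_A$ and the sterile block $K_S$ each have simple eigenvalues.
- **(c)** All $c_j>0$, and $\hat c(\omega)=\sum_{l=0}^{N-1}c_{\sigma^l(N)}\,\omega^{-l}\ne0$ whenever $\omega^N=1$.

Almost every Hermitian matrix is regular. For (a), degenerate Hermitian matrices have codimension three, while $(x,y)$ supplies only two parameters. Conditions (b) and (c) also exclude sets of measure zero. Moreover $|\hat c|\ge2\max_jc_j-1$, so the second part of (c) is automatic when $|U_{e1}|^2\simeq0.68$.

The standard three-neutrino matrix is regular in either ordering. Indeed, $\nu_e$ is a cyclic vector of $K+xP_e$ for every $x$, which gives (a), and strict interlacing gives (b).

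Regard the real energy axis together with $\infty$ as a circle. A *turn* is the path from $\mathcal I$ to $+\infty$, and then from $-\infty$ back to $\mathcal I$.

**Lemma.** *For regular $K$, the $\bar w_j$ continue analytically, with a uniform bound, along all paths in a complex neighbourhood of this circle. One turn sends $\bar w_j$ to $\bar w_{\sigma(j)}$, and $\bar w_j(+\infty)=\delta_{jN}$. The neighbourhood and the bound can be chosen independently of $\rho$ and locally uniformly in $K$.*

*Proof.* Fix $(a,b)\in\Omega$. By (a), the eigenprojections are holomorphic near every finite real $E$.

Near infinity put $\zeta=1/E$, so that $\zeta H=V+\zeta K$ with $V=aP_e+bP_s$. The eigenvalues of $V$ are $v=0,b,a$, with multiplicities $2,n,1$. We use the reduction process of perturbation theory [12]. The total projection $\Pi_v(\zeta)$ on the eigenvalues near $v$ is holomorphic, and so is

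$$\zeta^{-1}(V+\zeta K-v)\,\Pi_v(\zeta).$$

At $\zeta=0$ this operator is the corresponding diagonal block of $K$, whose eigenvalues $h$ are simple by (b). Each individual eigenprojection is therefore holomorphic at $\zeta=0$, and its eigenvalue is

$$\lambda=vE+h+O(1/E).\tag{3}$$

The labels $(v,h)$ are preserved on passing through infinity. From lowest to highest, the levels are:

- at $E\to+\infty$: two $\mu\tau$ levels, $n$ sterile levels, $\nu_e$;
- at $E\to-\infty$: $\nu_e$, $n$ sterile levels, two $\mu\tau$ levels.

Within each group the order is that of $h$ at both ends. Thus $N\to1$, $1\to N-1$, $2\to N$, and $j\to j-1$ for $3\le j\le N-1$. This is $\sigma$.

Compactness makes all neighbourhoods and bounds uniform on $\Omega$ and locally uniform in $K$. We may therefore integrate over $\rho$. ∎

Permutations of levels around a closed parameter cycle are known as spectral anholonomy [13]. The feature used here is that, with three active flavours, *all levels belong to a single cycle, for every $n$*.

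**Result 1.** *Among regular matrices of all sizes, with $f$ and $\rho$ unknown, the function $D$ on $\mathcal I$ determines $n$, $f$, every $c_j$ and every function $\bar w_j$.*

*Proof.* Continuing $D$ through $m$ turns gives

$$D_m(E)=f\sum_jc_j\bar w_{\sigma^m(j)}(E),\qquad \gamma_m\equiv D_m(+\infty)=f\,c_{\sigma^{-m}(N)} .$$

The sequence $\gamma_m$ has period $N$. A shorter period would imply $\hat c(e^{2\pi i/N})=0$, contrary to (c). Hence $N$ is its least period, and

$$f=\sum_{m=0}^{N-1}\gamma_m,\qquad c_{\sigma^{-m}(N)}=\gamma_m/f .\tag{4}$$

For $\omega^N=1$ we also have

$$\sum_{m=0}^{N-1}\omega^mD_m=f\,\hat c(\omega)\sum_{l=0}^{N-1}\omega^l\,\bar w_{\sigma^l(N)} .\tag{5}$$

Dividing by $f\hat c(\omega)$ and inverting the discrete Fourier transform gives the $\bar w_j$. ∎

The flux (4) can replace $\Phi_{SSM}$ in Eq. (1), whatever the number of sterile states.

## 3 Methods and reconstruction procedures

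At night the neutrinos cross a chord of length $L$ in the Earth. The $\nu_e$ flux is

$$\Phi(E,L)=f\sum_j\bar w_j(E)\,Q_j(E,L),\qquad Q_j=|\langle e|\mathcal S(E,L)|j\rangle|^2,$$

where $\mathcal S$ is the evolution operator along the chord. Note that $\Phi(E,0)=D(E)$.

We take as data $\Phi$ on $\mathcal I\times[0,L_0]$, for any $L_0>0$. The Earth's potentials are assumed bounded, and continuous at the detector with known values $a_\oplus,b_\oplus>0$. The rest of the profile may be unknown. We write

$$W=a_\oplus P_e+b_\oplus P_s,\qquad W_{kj}=\langle k|W|j\rangle,\qquad \Delta_{kj}=m_k^2-m_j^2,$$

with phases fixed by $\langle e|j\rangle=\sqrt{c_j}$.

The first step is to separate the mass states. At fixed $L$, the Dyson series shows that $A_j(\zeta)=\langle e|\mathcal S|j\rangle$ is entire in $\zeta=1/E$. So is $Q_j=A_j(\zeta)\overline{A_j(\bar\zeta)}$. Thus $Q_j$ is unchanged by a turn, where we now avoid $E=0$ along a small semicircle. After $m$ turns the flux becomes

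$$\Phi_m(E,L)=f\sum_j\bar w_{\sigma^m(j)}(E)\,Q_j(E,L),\qquad m=0,\dots,N-1.\tag{6}$$

The coefficients of this linear system are known from Result 1. As $E\to+\infty$ they tend to $f$ times a permutation matrix. Hence the data determine **each $Q_j$ separately** at large $E$, and by analyticity at every $E>0$.

### 3.1 Low-energy analysis

Set $L=2Et$ and let $E\to0$ at fixed $t\ge0$. The chord shrinks to the detector, and Duhamel's formula gives

$$\mathcal S=e^{-iKt}-iE\int_0^te^{-iK(t-\tau)}\,W\,e^{-iK\tau}\,d\tau+o(E).$$

Therefore

$$e^{im_j^2t}A_j=\sqrt{c_j}\,(1-iEtW_{jj})+E\sum_{k\ne j}\sqrt{c_k}\,W_{kj}\frac{e^{-i\Delta_{kj}t}-1}{\Delta_{kj}}+o(E).$$

The data thus determine

$$q_j(t)\equiv\lim_{E\to0}\frac{Q_j(E,2Et)-c_j}{E}=2\sum_{k\ne j}\frac{\sqrt{c_jc_k}}{\Delta_{kj}}\,{\rm Re}\left[W_{kj}\left(e^{-i\Delta_{kj}t}-1\right)\right].\tag{7}$$

This is the $N$-state form of the usual first-order regeneration factor [14]. For two active flavours it reduces to $q_2=(a_\oplus/\Delta m^2)\sin^22\theta\,\sin^2(\Delta m^2t/2)$.

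We need one more generic condition, which is automatic for regular matrices with $n=0$:

- **(d)** $W_{k1}\ne0$ for $k=2,\dots,N$.

## 4 Results and Discussion

Call two matrices *equivalent* if

$$K'=\mathcal UK\mathcal U^\dagger+m^2I,\qquad \mathcal U\in U(1)_e\times U(2)_{\mu\tau}\times U(n)_s,\quad m^2\in\mathbb R.$$

Such a $\mathcal U$ commutes with $P_e$ and $P_s$, so equivalent matrices give identical solar signals at tree level. For $n=0$ this freedom removes $\theta_{23}$, $\delta_{CP}$ and the absolute mass scale. In general $N^2-1-(4+n^2)=6n+4$ parameters remain.

**Result 2.** *Let $K$ and $K'$, of possibly different sizes, satisfy (a)–(d). Allow them different fluxes, production distributions and Earth profiles, with the same $a_\oplus,b_\oplus$. If they give the same $\Phi$ on $\mathcal I\times[0,L_0]$, then $n=n'$, $f=f'$, the matrices are equivalent, and the sterile fractions $\cos^2\alpha(E)$ coincide.*

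*Proof.* Result 1 and Section 3 determine $n$, $f$, $c_j$, $\bar w_j$ and $q_j$. By (d), the function $q_1$ contains exactly $N-1$ positive frequencies. In increasing order they are $\Delta_{21},\dots,\Delta_{N1}$. Their sine and cosine coefficients give the complex numbers $W_{k1}$.

Proceed by induction on $j$. In Eq. (7), the terms with $k<j$ are already known, since $W_{kj}=W_{jk}^*$. The remaining terms have known, distinct, positive frequencies $\Delta_{kj}$, so they determine $W_{kj}$ for $k>j$.

For the diagonal elements use $\langle e|W|j\rangle=a_\oplus\sqrt{c_j}$ and $W_{jj}=a_\oplus c_j+b_\oplus s_j$. These give the sterile content of each mass state:

$$s_j=\frac1{b_\oplus}\Big[a_\oplus(1-c_j)-\sum_{k\ne j}\sqrt{c_k/c_j}\;W_{kj}\Big].\tag{8}$$

We now know $K-m_1^2I$, $P_e$ and $P_s=(W-a_\oplus P_e)/b_\oplus$ in the mass basis. The unitary map $|j\rangle\mapsto|j'\rangle$ between the two mass bases therefore commutes with $P_e$ and $P_s$, and it gives the equivalence. The sterile fraction follows from Eq. (2). ∎

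No hierarchy of splittings, smallness of mixing or CP conservation was assumed.

### 4.1 The neutrino mass matrix from daytime data

We now determine what is lost without night data. Let

$$F(\lambda,x,y)=\det\big(\lambda-H(x,y)\big).$$

This polynomial fixes $\lambda_j$, $w_j$, $s_j$ and whether $K$ is regular. It therefore fixes the daytime electron, active and sterile probabilities for every solar model. It also fixes the $\nu_e$ and $\bar\nu_e$ survival probabilities in vacuum and in uniform matter.

**Result 3.** *Let $K$ be regular.*

*(i) Suppose $\rho$ is known and has uniform composition, $b=ra$. Among regular matrices, $D$ on $\mathcal I$ determines $F$ up to a shift of $\lambda$, with $f$ unknown. In particular it determines all splittings and the sterile fraction.*

*(ii) For $K$ outside a proper algebraic subset, exactly $4^n$ inequivalent matrices have the same $F$.*

*Proof of (i).* Let $K'$ give the same $D$. By Result 1, $n'=n$ and $\bar w_j'=\bar w_j$. The Taylor coefficients of $\bar w_j$ at zero are those of $w_j(x,rx)$ multiplied by the positive moments $\int a^k\,d\rho$. Hence $w_j'=w_j$ on the line $y=rx$.

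These $N$ functions are distinct. Indeed, a suitable number of turns takes any chosen one to $w_N$, the only one with limit 1 at $+\infty$.

Continue around a loop in the complex $x$ plane that avoids the finitely many degeneracies of the two Hamiltonians. The pairs $(\lambda_j,w_j)$ are permuted, and so are the pairs $(\lambda_j',w_j')$. The two permutations agree, because $w_j'=w_j$ and these functions are distinct.

The symmetric polynomials of the differences $\lambda_j-\lambda_j'$ are thus single-valued and locally bounded, hence entire. By Eq. (3) they are bounded at infinity, since $\lambda_j$ and $\lambda_j'$ have the same slope. By Liouville's theorem they are constant, so each difference is constant. A turn permutes the differences cyclically, so they are all equal. We remove this common constant by a shift.

On the line $y=rx$ the two matrices now share

$$F=\prod_j(\lambda-\lambda_j),\qquad \partial_xF=-\sum_jw_j\prod_{k\ne j}(\lambda-\lambda_k).$$

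Since $P_e$ has rank one, $F$ is affine in $x$. Its value and slope at $x=y/r$ determine it everywhere. ∎

The proof of (ii) adapts the factorization method of Kummert [15]. Splitting common zeros into conjugate halves is also familiar from Hermitian determinantal representations of curves [16].

*Proof of (ii).* Write

$$K=\begin{pmatrix}K_{ee}&u^\dagger\\u&K_0\end{pmatrix},\qquad z=\lambda-y,\qquad p=(\lambda,z),\qquad Z_p=\lambda I_2\oplus zI_n,$$

and define

$$B=\det(Z_p-K_0),\qquad \psi={\rm adj}(Z_p-K_0)\,u,\qquad C=u^\dagger\psi .$$

The polynomials $B$ and $C$ have real coefficients, and $F=(\lambda-x-K_{ee})B-C$. The monomial $\lambda^2z^n$ occurs in $B$ but not in $C$. Knowing $F$ is therefore the same as knowing $K_{ee}$, $B$ and $C$.

Subscripts $A$ and $S$ denote the $\mu\tau$ and sterile parts of a vector. From $(Z_p-K_0)\psi=Bu$ we obtain, for any $p$ and $p_1=(\lambda_1,z_1)$,

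$$(\lambda-\bar\lambda_1)\,\psi_A(p_1)^\dagger\psi_A(p)+(z-\bar z_1)\,\psi_S(p_1)^\dagger\psi_S(p)=B(p)\overline{C(p_1)}-C(p)\overline{B(p_1)}.\tag{9}$$

We can write $\psi_A=T(z)(1,\lambda)^t$, where $T$ is a $2\times2$ polynomial matrix of degree at most $n$. Taking $z_1=\bar z$ in Eq. (9) shows that

$$G(z)=T(\bar z)^\dagger T(z)$$

is the Bézout matrix of the quadratics $B(\cdot,z)$ and $C(\cdot,z)$. It depends only on $F$, and $\det G$ is their resultant up to sign. With $d=\det T$, we have $\det G(z)=d(z)\overline{d(\bar z)}$.

Assume that $\det G$ has $4n$ distinct zeros; we check at the end that this is generic. Then $d$ has $2n$ simple non-real zeros, one from each conjugate pair. There are $4^n$ possible choices, and equivalent matrices with the same $F$ make the same choice.

*Each choice gives at most one class.* Suppose $K'$ has the same $F$ and the same zeros of $d$. At such a zero, $T(\bar z)$ and $T'(\bar z)$ are invertible, so

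$$\ker T(z)=\ker G(z)=\ker T'(z).$$

The columns of ${\rm adj}\,T(z)$ lie in this kernel. Hence $T'T^{-1}=T'\,{\rm adj}\,T/d$ is a polynomial. It is unitary on the real axis, so it is a constant unitary $\mathcal U_A$.

Eq. (9) now shows that the vectors $\psi_S(p)$ and $\psi_S'(p)$ have the same scalar products. Thus $\psi'=(\mathcal U_A\oplus\mathcal U_S)\psi$ for some unitary $\mathcal U_S$.

The vectors $\psi(\lambda,\lambda)$ span $\mathbb C^{n+2}$. Otherwise $K_0$ would have an eigenvector orthogonal to $u$, and some $c_j$ would vanish. The relations $u^\dagger\psi=C$ and $K_0\psi=Z_p\psi-Bu$ therefore determine $u$ and $K_0$ from $\psi$. So $K'$ is equivalent to $K$.

*The zeros correspond to states without a $\nu_e$ component.* Call $p$ *dark* if some $\chi\ne0$ satisfies

$$(Z_p-K_0)\chi=0,\qquad u^\dagger\chi=0 .\tag{10}$$

At a dark point the range of ${\rm adj}(Z_p-K_0)$ lies in $\mathbb C\chi$, which is orthogonal to $u$. Taking adjoints gives $\psi(\bar p)=0$, and hence $d(\bar z)=0$.

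Conversely, let $d(\bar z)=0$. The resultant vanishes at $z$. The leading coefficient $\det(z-K_S)$ of $B(\cdot,z)$ does not, as $z$ is not real. So $B$ and $C$ have a common zero $p=(\lambda,z)$.

If $Z_p-K_0$ has a kernel of dimension at least two, $p$ is dark. Otherwise its adjugate is $\chi\eta^\dagger$, where $\chi$ and $\eta$ are null vectors at $p$ and $\bar p$. Then $0=C=(u^\dagger\chi)(\eta^\dagger u)$, so $p$ or $\bar p$ is dark. The second case would give $d(z)=0$, which is excluded. Thus $p$ is dark.

*Every choice occurs.* Take one of these dark points, $p_0=(\lambda_0,z_0)$, with vector $\chi$. The imaginary part of $\chi^\dagger(Z_{p_0}-K_0)\chi=0$ reads

$${\rm Im}\,\lambda_0\,|\chi_A|^2+{\rm Im}\,z_0\,|\chi_S|^2=0 .$$

Here $\chi_A\neq0$ because $z_0$ is not real, and $\chi_S\ne0$ because all $c_j>0$. Define the Hermitian matrix

$$K'=K+i\kappa\left(\chi_A\chi_S^\dagger-\chi_S\chi_A^\dagger\right),\qquad \kappa=\frac{2\,{\rm Im}\,z_0}{|\chi_A|^2}=-\frac{2\,{\rm Im}\,\lambda_0}{|\chi_S|^2}.\tag{11}$$

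To see that $F'=F$, take real $\lambda,x,y$ with $F\ne0$. Let $g_{XY}=\chi_X^\dagger(\lambda-H)^{-1}\chi_Y$ for $X,Y\in\{A,S\}$, a Hermitian $2\times2$ matrix. The determinant formula for a rank-two update gives

$$F'/F=1-2\kappa\,{\rm Im}\,g_{AS}-\kappa^2\det g .$$

Since $(\lambda-H)\chi=(\lambda-\lambda_0)\chi_A+(z-z_0)\chi_S$, the matrix $g$ maps $(\lambda-\lambda_0,\,z-z_0)^t$ to $(|\chi_A|^2,|\chi_S|^2)^t$. By Cramer's rule,

$$(\lambda-\lambda_0)\det g=g_{SS}|\chi_A|^2-g_{AS}|\chi_S|^2 .$$

The imaginary part gives ${\rm Im}\,g_{AS}=-\tfrac12\kappa\det g$. Hence $F'=F$.

Direct substitution gives $K_0'\chi=Z_{\bar p_0}\chi$, so $\bar p_0$ is dark for $K'$. Let $p_1=(\lambda_1,z_1)$ be another of the $2n$ dark points, with vector $\xi$. Then

$$(Z_{p_1}-K_0')\chi=(\lambda_1-\bar\lambda_0)\chi_A+(z_1-\bar z_0)\chi_S\ne0,$$

$$(Z_{p_1}-K_0')\xi=-i\kappa\big[(\chi_S^\dagger\xi)\chi_A-(\chi_A^\dagger\xi)\chi_S\big].$$

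These vectors are parallel, because $\chi^\dagger(Z_{p_1}-Z_{\bar p_0})\xi=0$. The vectors $\xi$ and $\chi$ are independent, since $p_1\neq p_0$. A nonzero combination of them therefore satisfies Eq. (10) for $K'$ at $p_1$.

Thus Eq. (11) conjugates one zero of $d$ and keeps the others. Repeating it produces all $4^n$ choices.

*The assumption on $\det G$ is generic.* It is the non-vanishing of a leading coefficient and a discriminant, so one example suffices. Take $u=(1,\dots,1)^t$ and $K_0={\rm diag}(h_k)+\epsilon\Gamma$. Let the $h_k$ be distinct, and let the Hermitian matrix $\Gamma$ have only active–sterile entries.

At $\epsilon=0$, each active index $k$ and sterile index $l$ give a solution of Eq. (10), with $p=(h_k,h_l)$ and $\chi=e_k-e_l$. With the normalization $\chi_k=1$, the linearized equations determine $\delta\lambda$, $\delta z$ and $\delta\chi$ uniquely. The solution therefore persists, with

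$$z=h_l-\epsilon\,\Gamma_{lk}+O(\epsilon^2).$$

Choose the ${\rm Im}\,\Gamma_{lk}$ positive and distinct. For small $\epsilon>0$ this gives $2n$ distinct zeros of $d$ in one half-plane. Also $d\not\equiv0$, since the coefficient of $z^n$ in $\psi_A$ is $(\lambda-h_2,\lambda-h_1)^t$. Hence $\det G$ has $4n$ distinct zeros. ∎

Part (ii) involves no assumption on the composition of the source. Complex conjugation accounts for only a factor of two in $4^n$, so Eq. (11) gives further degenerate solutions already for one sterile neutrino.

### 4.2 An estimation of the errors

**Result 4.** *Suppose the Earth's potentials are constant along the chords used. Let $K,K'$ range over a compact set of matrices satisfying (a)–(d), with bounded $n$. Let $f,f'$ range over a compact subset of $(0,\infty)$. There are constants $\varepsilon_0,\Lambda,\beta>0$, independent of $\rho$ and $\rho'$, with the following property. If $|\Phi-\Phi'|\le\varepsilon\le\varepsilon_0$ on $\mathcal I\times[0,L_0]$, then $n=n'$ and*

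$$|f-f'|+\sup_{\mathcal I}|\cos^2\alpha-\cos^2\alpha'|+\min_{\mathcal U,\,m^2}\|K'-\mathcal UK\mathcal U^\dagger-m^2I\|\le\Lambda\,\varepsilon^\beta .$$

*Proof.* Call a quantity *small* if it is bounded by a uniform constant times a fixed positive power of $\varepsilon$. We use two standard facts.

- A uniformly bounded holomorphic function on a fixed domain that is small on a segment is small on each compact subset (the two-constants theorem [17]).
- If $\Psi,\Xi$ are real analytic on an open set and $\Psi=0$ implies $\Xi=0$, then on each compact subset $|\Xi|\le{\rm const}\,|\Psi|^{\beta'}$ for some $\beta'>0$ (the Łojasiewicz inequality [18]).

Apply the first fact to $D-D'$ on the universal cover of an annular neighbourhood supplied by the Lemma. Then $\gamma_m-\gamma_m'$ is small for $m$ in any fixed range. If $N\ne N'$, the two sequences differ at some $m<NN'$, and by compactness the largest such difference has a positive lower bound. So $N=N'$ for small $\varepsilon_0$. By Eqs. (4) and (5), the differences of $f$, $c_j$ and $\bar w_j$ are small.

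Apply the same fact to $\Phi-\Phi'$, with small fixed discs around $E=0$ removed. The system (6) has a uniformly bounded inverse on $[E_1,2E_1]$ for large $E_1$. Hence $Q_j-Q_j'$ is small there, for all $L\le L_0$.

For $0\le t\le t_0=L_0/4E_1$, the function

$$Q_j(E,2Et)=|\langle e|e^{-i(K+EW)t}|j\rangle|^2$$

extends to an entire function of $E$, uniformly bounded on discs. A third application, followed by Cauchy's estimate at $E=0$, shows that $q_j-q_j'$ is small on $[0,t_0]$.

Collect the $c_j$, the $\Delta_{k1}$ and the off-diagonal $W_{kj}$ into a vector $\vartheta$. Consider the open set where $c_j>0$, $0<\Delta_{21}<\dots<\Delta_{N1}$ and (d) holds. For pairs in this set,

$$\Psi(\vartheta,\vartheta')=\sum_j\Big[(c_j-c_j')^2+\int_0^{t_0}(q_j-q_j')^2\,dt\Big]$$

is real analytic. By the proof of Result 2, it vanishes only at $\vartheta=\vartheta'$. The second fact, with $\Xi=|\vartheta-\vartheta'|^2$, shows that $\vartheta-\vartheta'$ is small.

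By Eqs. (8) and (2), the sterile fractions are close. So are the three projectors $P=P_e,\ P_s,\ 1-P_e-P_s$, written in the two mass bases. The unitary polar factor of $\sum_PP'P$ maps one triple to the other and differs from the identity by a small amount. This gives the bound on the matrices. ∎

Small corrections to the adiabatic formula can be included in $\varepsilon$, so the conclusions do not require that formula to be exact.

## 5 Summary and Conclusions

The estimates of Ref. [2] assumed purely active two-flavour mixing for the mass matrix and the SSM flux for the sterile fraction. We have shown that, generically, neither assumption is needed to identify these quantities. The daytime $\nu_e$ spectrum determines the number of states and the total flux, Eq. (4). Night spectra then determine the sterile content of each state, Eq. (8), and all $6n+4$ observable parameters of the mass matrix.

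Night data supply information that daytime solar and reactor survival data cannot. The transformation (11) leaves the latter unchanged and generates exactly $4^n$ inequivalent matrices.

These results do not give a new numerical limit on sterile mixing. The constants in Result 4 have not been evaluated. They are expected to be unfavourable for nearly degenerate or weakly mixed states and for rapid oscillations, and we do not expect present spectra to allow the continuation in practice. What is established is that, within the stated class, ignorance of the solar model and of the number of sterile neutrinos sets no irreducible error on the mass matrix or the sterile fraction.
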